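\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\Box$\bigskip}

\title{Musical chairs by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the game $MC(n,m)$, each of $n$ players walks along its own word over an
alphabet of $m$ chairs. An adversary chooses where the players start, and may
advance a player whenever it shares a chair with another one. Afek,
Babichenko, Feige, Gafni, Linial and Sudakov proved that there are words, each
containing every chair, that force the game to end if and only if
$m\ge 2n-1$. We give short, self-contained proofs of both directions. For
$m\ge 2n-1$ we write down winning words in one line and analyze them with a
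single pigeonhole lemma. For $m\le 2n-2$ we use a parity argument about finite
subsets of a grid. With $2n-1$ chairs our words have period $n^{O(n^2)}$,
whereas the original ones were doubly exponential in $n$.
\end{abstract}

\section{Introduction}

Several agents need one resource each, and all that an agent ever learns is
that its present choice collides with someone else's. How many spare resources
guarantee that the agents will sort themselves out? Afek, Babichenko, Feige,
Gafni, Linial and Sudakov~\cite{MC,OC} answered this question for the following
model.

The game $MC(n,m)$ is played with a set $[m]=\{1,\ldots,m\}$ of {\em chairs},
by a team of {\em players} $P_1,\ldots,P_n$ and their opponent, the
{\em scheduler}. First the team assigns to each $P_i$ an infinite word
$\pi_i=\pi_i[1]\pi_i[2]\cdots$ over $[m]$. The words must be {\em full}, meaning
that each of them contains every chair. A {\em configuration} is a vector
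$x\in\mathbb N^n$ of positions, and in it $P_i$ occupies the chair
$\pi_i[x_i]$. Players on the same chair are {\em in conflict}. The scheduler
picks the initial configuration. Then, in each {\em round}, he picks a nonempty
set of players who are in conflict, and each of them {\em moves} one position
forward in its word. We call the resulting sequence of rounds a {\em play}. The
scheduler wins if he can produce an infinite play. Otherwise the words form a
{\em winning strategy} for the team.

Our aim is a simple proof of the main theorem of~\cite{MC}.

\begin{thm}[Afek et al.]\label{thm:main}
A winning strategy for the team in $MC(n,m)$ exists if and only if
$m\ge 2n-1$.
\end{thm}

A single player is never in conflict, so we assume throughout that $n\ge2$. Let
$\circ$ denote concatenation, and let $w^r$ be the word $w$ repeated $r$ times.
The ``if'' part of Theorem~\ref{thm:main} follows from this explicit statement.

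\begin{thm}\label{thm:words}
Let $m\ge 2n-1$. For $1\le i\le n$ put $q_i=(2n)^{2i}$ and define
\[
w_{i,1}=1,\qquad w_{i,c}=(w_{i,c-1})^{q_i}\circ c\quad(2\le c\le m).
\]
Let $\pi_i$ be the word $w_{i,m}$ repeated forever. Then $\pi_1,\ldots,\pi_n$
is a winning strategy in $MC(n,m)$. The periods are less than $(2n)^{2nm}$, and
every play has fewer than $(2n)^{2n(m+1)}$ rounds.
\end{thm}

The words of~\cite{MC} have doubly exponential length, and that paper asks for
substantially shorter explicit words on $2n-1$ chairs.
Theorem~\ref{thm:words} provides words of length $n^{O(n^2)}$. Its proof also
explains the threshold. In a long play every chair needs either a player who
sits on it or two players who pass through it at comparable rates. Each of these
two mechanisms can serve at most $n-1$ chairs.

We close the introduction by relating our arguments to earlier work. The game
grew out of problems in distributed computing, notably
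renaming~\cite{ABDPR} and the coordination tasks of Gafni and
Rajsbaum~\cite{GR}. The earlier proofs of Theorem~\ref{thm:main} that we know
are those in~\cite{OC,MC}.

There the upper bound is a simultaneous induction on two families of words. It
tracks their restrictions to subsets of the chairs, and rests on auxiliary
results about powers and concatenations. From it we take the ideas of making a
chair much more frequent in one word than in another, and of passing to a
stretch of time in which a player stays put. We need no induction on the size
of the game, no restricted games and no auxiliary results. Our words are
variants of the classical ruler, or Zimin, words. Words with widely separated
frequencies have also been used to limit common subsequences, by Bukh and
Zhou~\cite{BZ} and by Bukh and Ma~\cite{BM}; see also~\cite{BGH}.

The lower bound is obtained in~\cite{OC} from the impossibility of renaming. It
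is proved directly in~\cite{MC} by subdividing a pseudomanifold and applying
Sperner's lemma, in the tradition of~\cite{BG,HS,SZ}. Our proof is a
simplification of the direct one and keeps three of its ideas: two possible
starting chairs per player, a division of the chairs into two halves, and the
replacement of a conflict by its three successors. The change is in the
invariant, which is now just the parity of a set along the lines of a grid.
This removes the pseudomanifolds, the auxiliary players, Sperner's lemma and the
case analysis of subdivisions. Counting has earlier replaced topology in the
impossibility proofs of Attiya and Paz~\cite{AP} for set agreement and renaming.

The only outside result we use is K\"onig's lemma, that an infinite rooted tree
with finite degrees contains an infinite path.

\section{A winning strategy with $2n-1$ chairs}

\subsection{Preliminaries}

Fix a play on the words of Theorem~\ref{thm:words}. These words are clearly
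full. An {\em interval} is a finite nonempty set of consecutive rounds. Let
$d_i(c,I)$ be the number of rounds of the interval $I$ in which $P_i$ moves from
chair $c$ (to any chair, possibly $c$ itself). A chair is {\em held} during $I$
if it is occupied at the start of every round of $I$.

Let $2\le c\le m$. If we erase from $\pi_i$ all letters except $c-1$ and $c$,
what remains consists of $q_i$ copies of the letter $c-1$ and one $c$, repeated
forever. The chairs from which $P_i$ moves during $I$ are consecutive letters of
$\pi_i$. Therefore
\begin{equation}\label{eq:ratio}
q_i\,\bigl(d_i(c,I)-1\bigr)\ \le\ d_i(c-1,I)\ \le\ q_i\,\bigl(d_i(c,I)+1\bigr).
\end{equation}

\begin{definition}
Player $P_j$ {\em leads} at chair $c$ during $I$ if $d_j(c,I)>n$ and
$d_j(c,I)>n\,d_i(c,I)$ for every $i<j$.
\end{definition}

\subsection{The upper bound}

The next lemma passes the lead from a chair to the chair below it.

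\begin{lemma}\label{lem:lead}
Suppose that $P_j$ leads at chair $c$ during $I$. Then there are an interval
$J\subseteq I$ and an index $k\ge j$ such that
\begin{itemize}
\item[(a)] $k>j$, or chair $c$ is held during $J$; and
\item[(b)] if $c>1$, then $P_k$ leads at chair $c-1$ during $J$.
\end{itemize}
\end{lemma}

\begin{proof}
We first find $J$ and $k\ge j$ that satisfy (a) and
\begin{equation}\label{eq:heavy}
d_k(c,J)\ge2,\qquad d_i(c,J)\le n\,d_k(c,J)\ \mbox{ for all } i.
\end{equation}
Write $d_i=d_i(c,I)$. Consider the $d_j-1$ pairs $t<t'$ of rounds of $I$ in which
$P_j$ makes two successive moves from $c$.

\medskip
{\em Case 1. For some such pair, no other player moves from $c$ in the rounds
$t,\ldots,t'-1$.} Take $k=j$ and $J=\{t,\ldots,t'\}$. Since $P_j$ may move in
round $t$, another player is on $c$ at the start of that round. This player does
not move before round $t'$, so $c$ is held during $J$. Also $d_j(c,J)=2$ and
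$d_i(c,J)\le1$ for $i\ne j$, which gives~(\ref{eq:heavy}).

\medskip
{\em Case 2. There is no such pair.} The ranges $\{t,\ldots,t'-1\}$ are
disjoint, so the other players together make at least $d_j-1$ moves from $c$
during $I$. Take $J=I$, and choose $k\ne j$ with $d_k$ as large as possible. Then
\[
(n-1)\,d_k\ \ge\ d_j-1\ \ge\ n.
\]
Hence $d_k\ge2$ and $d_j\le n\,d_k$, which gives~(\ref{eq:heavy}). Since $P_j$
leads, the inequality $d_j\le n\,d_k$ also forces $k>j$.

\medskip
It remains to deduce (b) from~(\ref{eq:heavy}). Let $c>1$ and
$h=d_k(c,J)\ge2$. By~(\ref{eq:ratio}),
\[
d_k(c-1,J)\ \ge\ q_k(h-1)\ \ge\ q_kh/2\ >\ n .
\]
For $i<k$ we have $q_k\ge4n^2q_i$, so~(\ref{eq:ratio}) and~(\ref{eq:heavy}) give
\[
n\,d_i(c-1,J)\ \le\ n\,q_i(nh+1)\ <\ 2n^2q_ih\ \le\ q_kh/2\ \le\ d_k(c-1,J).
\]
Thus $P_k$ leads at chair $c-1$ during $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
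Suppose that some player leads at chair $m$ during some interval. Apply
Lemma~\ref{lem:lead} to the chairs $m,m-1,\ldots,1$ in turn. This produces nested
intervals and a nondecreasing sequence of indices in $[n]$. The index increases
for at most $n-1$ of the chairs. By (a), every other chair is held during the
innermost interval. But at the start of any round two players share a chair, so
at most $n-1$ chairs are occupied. Consequently $m\le(n-1)+(n-1)$, contrary to
our assumption.

So nobody ever leads at chair $m$. By induction on $j$, this implies that
$d_j(m,I)\le n^j$ for every interval $I$. The period of $\pi_j$ is
\[
1+q_j+\cdots+q_j^{m-1}\ <\ L:=(2n)^{2nm},
\]
and each period contains the letter $m$. Hence $P_j$ makes fewer than $(n^j+1)L$
moves in all. The play therefore has fewer than $n(n^n+1)L\le(2n)^{2n}L$ rounds.
\end{proof}

\section{The impossibility result}

We turn to the ``only if'' part of Theorem~\ref{thm:main}. The words are now
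arbitrary infinite words, not necessarily periodic. When $m=2n-2$ it is
convenient to name the chairs $\pm1,\ldots,\pm(n-1)$, and then less than
fullness is needed.

\begin{proposition}\label{pro:lower}
Let $\pi_1,\ldots,\pi_n$ be infinite words over $\{\pm1,\ldots,\pm(n-1)\}$ such
that $\pi_i$ contains both $i$ and $-i$ for every $i<n$. Then the scheduler wins.
\end{proposition}

This settles the case $m=2n-2$. Given full words on fewer chairs, add new chairs
to bring the total to $2n-2$, and write all the new chairs as a prefix in front
of every word. The proposition yields an infinite play. From some round on, each
player has either passed its prefix or stopped inside it for good. Players of
the first kind sit on old chairs and players of the second kind on new ones, so
there are no conflicts between the two kinds. The rest of the play is thus an
infinite play on the original words, in which the players of the second kind are
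placed anywhere and never moved.

\subsection{A parity lemma}

A {\em line} in direction $k$ is a subset of $\mathbb N^n$ obtained by fixing all
coordinates except the $k$-th. A finite set of configurations is {\em even} if it
meets every line, in every direction, in an even number of points. The symmetric
difference $E\triangle E'$ of two even sets is even. A configuration is
{\em monochromatic} if all the occupied chairs have the same sign. The following
lemma takes over the role that Sperner's lemma has in~\cite{MC}.

\begin{lemma}\label{lem:parity}
An even set contains an even number of monochromatic configurations.
\end{lemma}

\begin{proof}
Let $E$ be even. For $0\le k\le n$, let $E_k$ consist of the configurations in
$E$ in which $P_1,\ldots,P_k$ are on positive chairs and all other players are
on negative chairs. For $k\ge1$, the disjoint union $E_{k-1}\cup E_k$ is the
intersection of $E$ with a union of lines in direction $k$. Hence $|E_{k-1}|$ and
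$|E_k|$ have the same parity. It follows that $|E_0|+|E_n|$ is even.
\end{proof}

\subsection{MC on a grid}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
For each $i<n$ choose positions $a_i,b_i$ with $\pi_i[a_i]=i$ and
$\pi_i[b_i]=-i$, and let
\[
S=\{a_1,b_1\}\times\cdots\times\{a_{n-1},b_{n-1}\}\times\{1\}.
\]
Suppose that no infinite play starts in $S$. By K\"onig's lemma, the set $R$ of
configurations that can be reached from $S$, including $S$ itself, is finite.
Give a configuration $x$ the weight $3^{-(x_1+\cdots+x_n)}$. Among all sets
$Z\subseteq R$ for which $Z\triangle S$ is even, choose one of least total
weight. There is such a set, since $S$ itself qualifies.

Exactly one configuration in $S$ is monochromatic, the one in which all chairs
have the sign of $\pi_n[1]$. By Lemma~\ref{lem:parity}, $Z$ also contains a
monochromatic configuration $x$. There are only $n-1$ chairs of each sign, so
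some two players $P_i$ and $P_j$ share a chair in $x$. With $e_1,\ldots,e_n$
denoting the unit vectors, put
\[
Y=\{y\in Z:\ y_i=x_i,\ y_j=x_j\},
\]
\[
Q=Y\cup(Y+e_i)\cup(Y+e_j)\cup(Y+e_i+e_j).
\]
The four translates are disjoint. In every configuration of $Y$ the scheduler
may move $P_i$, $P_j$ or both, so $Q\subseteq R$.

We claim that $Q$ is even. A line in direction $i$ or $j$ meets $Q$ in $0$ or $2$
points. For any other direction $k$, it suffices to show that $|\ell\cap Y|$ is
even for each line $\ell$ in direction $k$ that meets $Y$. The $i$-th and $j$-th
coordinates are constant on $\ell$, so
\[
|\ell\cap Y|=|\ell\cap Z|\equiv|\ell\cap S|\pmod 2 .
\]
If $k<n$, then $|\ell\cap S|$ is $0$ or $2$ by the definition of $S$. If $k=n$,
then $i,j<n$. The players $P_i$ and $P_j$ share a chair everywhere on $\ell$ and
nowhere in $S$, so $\ell\cap S$ is empty. This proves the claim.

Now $Z'=Z\triangle Q$ is a subset of $R$, and
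$Z'\triangle S=(Z\triangle S)\triangle Q$ is even. In passing from $Z$ to $Z'$ we
remove the nonempty set $Y$. Whatever we add lies in the other three translates,
whose total weight is $\frac13+\frac13+\frac19=\frac79$ times the weight of $Y$.
So $Z'$ is lighter than $Z$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion and Open Problems}

It is also shown in~\cite{MC} that there are arbitrarily large families of full
periodic words on $2n-1$ chairs in which every $n$ words win. Our construction
gives this at no extra cost. To prove termination we used only that $q_i>n$ and
that $q_k\ge4n^2q_i$ for $i<k$. So if $\pi_i$ is defined as in
Theorem~\ref{thm:words} for all $i\ge1$, then any $n$ words of this infinite
family form a winning strategy.

The length of optimal words remains unknown. With $7n$ chairs, random words of
length $O(n\log n)$ win~\cite{MC}, while with $2n-1$ chairs our periods are
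$n^{O(n^2)}$. Can the team win on $2n-1$ chairs with words of polynomial length?
Our method depends on very unequal letter frequencies. It therefore sheds no
light on the question, raised in~\cite{MC}, of whether permutations of the
$2n-1$ chairs can win for large $n$.

\begin{thebibliography}{99}

\bibitem{OC} Y.~Afek, Y.~Babichenko, U.~Feige, E.~Gafni, N.~Linial and
B.~Sudakov, Oblivious collaboration, {\em Proc. DISC 2011}; arXiv:1106.2065.

\bibitem{MC} Y.~Afek, Y.~Babichenko, U.~Feige, E.~Gafni, N.~Linial and
B.~Sudakov, Musical chairs, {\em SIAM J. Discrete Math.} 28 (2014),
1578--1600; arXiv:1208.0813.

\bibitem{ABDPR} H.~Attiya, A.~Bar-Noy, D.~Dolev, D.~Peleg and R.~Reischuk,
Renaming in an asynchronous environment, {\em J. ACM} 37 (1990).

\bibitem{AP} H.~Attiya and A.~Paz, Counting-based impossibility proofs for set
agreement and renaming, {\em J. Parallel Distrib. Comput.} 87 (2016).

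\bibitem{BG} E.~Borowsky and E.~Gafni, Generalized FLP impossibility result for
$t$-resilient asynchronous computations, {\em Proc. STOC 1993}.

\bibitem{BGH} B.~Bukh, V.~Guruswami and J.~H{\aa}stad, An improved bound on the
fraction of correctable deletions, arXiv:1507.01719.

\bibitem{BM} B.~Bukh and J.~Ma, Longest common subsequences in sets of words,
{\em SIAM J. Discrete Math.} 28 (2014).

\bibitem{BZ} B.~Bukh and L.~Zhou, Twins in words and long common subsequences in
permutations, {\em Israel J. Math.} 213 (2016).

\bibitem{GR} E.~Gafni and S.~Rajsbaum, Musical benches, {\em Proc. DISC 2005},
63--77.

\bibitem{HS} M.~Herlihy and N.~Shavit, The topological structure of asynchronous
computability, {\em J. ACM} 46 (1999).

\bibitem{SZ} M.~Saks and F.~Zaharoglou, Wait-free $k$-set agreement is
impossible: the topology of public knowledge, {\em SIAM J. Comput.} 29 (2000).

\end{thebibliography}

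\end{document}
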